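\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\D}{d}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$\mathbb Q$-linear independence of Bessel moments with unequal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Bessel moments, Feynman diagrams, linear independence, Hankel determinants\\\indent\textit{MSC 2020}: 11J72, 33C10 (Primary) 11J91, 81T18 (Secondary)}

\begin{abstract}
Let $\Phi$ be a product of modified Bessel functions $I_0(\mu t)$ and $K_0(\mu t)$. We prove unconditional lower bounds, valid at every loop order, for the dimension of the $\Q$-vector space spanned by the moments $\int_0^\infty\Phi(t)t^{2k+1}\,\mathrm dt$, $k\in\Z_{\geq0}$. For the sunrise diagram with masses $1,2,\dots,n$, at any rational off-shell squared momentum of height $h$ below threshold, this dimension lies between $c\,2^{n/3}n^{-2}\log^{-4/3}(2nh)$ and $2^{n+1}$, where $c>0$ is absolute. In particular, it grows exponentially with the number of loops. For $[I_0(xt)]^a[K_0(t)]^b$, with $a\leq b$ and a fixed positive rational $x\neq1$, it is at least a constant multiple of $\sqrt a/\log(2b)$. The proof plays an inhomogeneous sum rule against the smallness of a block Hankel determinant.
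\end{abstract}

\maketitle

\section{Introduction}

Let $I_0$ and $K_0$ be the modified Bessel functions of order zero. To an exponentially decaying product
\begin{align}
\Phi(t)=\prod_{j=1}^aI_0(\mu_jt)\prod_{j=a+1}^nK_0(\mu_jt),\label{eq:Phi}
\end{align}
whose parameters $\mu_j$ will be called masses, we attach the number
\begin{align}
d(\Phi):=\dim_\Q\Span_\Q\left\{\left.\int_0^\infty\Phi(t)t^{2k+1}\D t\,\right|k\in\Z_{\geq0}\right\}.
\end{align}
In two-dimensional quantum field theory, the moment with $k=0$ is a vacuum diagram if $a=0$, and a sunrise diagram at squared momentum $u=\mu_1^2$ if $a=1$ \cite{BBBG}. In the latter case, the other moments are its images under the powers of $4(u\partial_u^2+\partial_u)$. When all the masses equal $1$, the moments are written $\IKM(a,n-a;2k+1)$.

Upper bounds for $d(\Phi)$ come from integration by parts. For unit masses, the recurrences of Borwein--Salvy \cite{BS} give $d(\Phi)\leq\lfloor(n+1)/2\rfloor$. Zhou \cite{Zhou} lowered this by one for $1\leq a<n/2$, and found an inhomogeneous sum rule for $a=0$. Fres\'an--Sabbah--Yu \cite{FSY} explained these bounds through de Rham cohomology. However, integration by parts does not detect every relation: Zhou also proved that $\IKM(2,6;1)=72\IKM(2,6;3)$. This raises the question of how far such exceptional relations can bring the dimension down.

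The unconditional answers in the literature concern few Bessel factors. For example, $d(K_0^4)=2$ by Ap\'ery's theorem on $\zeta(3)$ \cite{Apery}, and $d(K_0^3)=2$ by the theorem of Calegari--Dimitrov--Tang on $L(2,\chi_{-3})$ \cite{CDT}. Diaz \cite{Diaz} has recently determined all the algebraic relations among equal-mass vacuum moments with $n$ odd, assuming general period theorems announced by OpenAI \cite{OpenAI}. We know those announcements only at second hand, and we do not use them. As stated in \cite{Diaz}, they reduce questions of independence to the computation of a Galois or Mumford--Tate group. For a sunrise diagram, that group depends on the momentum, and we are not aware of a determination of it that covers every rational momentum.

In this work, we bound $d(\Phi)$ from below directly. We call the product \eqref{eq:Phi} \textit{admissible} if the following conditions hold:
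\begin{itemize}
\item every $\mu_j^2$ is a non-zero integer, and every $\mu_j$ is positive, except that one factor $I_0$ may have a purely imaginary mass;
\item $a\leq n/2$, and no mass occurs both in a factor $I_0$ and in a factor $K_0$;
\item the decay rate $\delta:=\sum_{j>a}\mu_j-\sum_{j\leq a}\RE\mu_j$ is positive.
\end{itemize}
Rational values of $\mu_j^2$ are covered as well, since multiplying $t$ by a positive integer does not change $d(\Phi)$. If the distinct masses in $\Phi$ have multiplicities $n_1,\dots,n_L$, then we call $R(\Phi):=\prod_{i=1}^L(n_i+1)$ the \textit{rank} of $\Phi$. We further set
\begin{align}
\Lambda:=\{\pm\mu_1\pm\dots\pm\mu_n\},\quad H:=\sum_{j=1}^n|\mu_j|,\quad\sigma:=|\Lambda|\log(2H),\quad\tau:=\log\frac{2R(\Phi)H}{\delta}.
\end{align}
Here $\Lambda$ is a set, so coinciding sums are counted once. For masses that are small integers, $\sigma$ and $\tau$ grow polynomially with $n$, while the rank may grow exponentially.

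\begin{theorem}[Lower bounds for $\Q$-linear dimensions]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\Phi$ be admissible, and distribute its factors into two products $\Phi'$ and $\Phi''$, where $\Phi'$ has only real masses. Then
\begin{align}
\frac{d(\Phi)}{R(\Phi')}+\frac{[d(\Phi)]^2}{R(\Phi'')}\geq\frac{c}{\sigma\tau}.\label{eq:main}
\end{align}
Moreover, we have
\begin{align}
c\,\frac{[R(\Phi)]^{1/3}}{(\sigma\tau)^{2/3}}\leq d(\Phi)\leq R(\Phi).\label{eq:cube}
\end{align}
\end{theorem}

We spell out three families in the next theorem. None of them has an exceptional set of loop orders, and no genericity is assumed of the momentum.

\begin{theorem}[Growth with the loop order]\label{thm:fam}\hfill
\begin{enumerate}
\item[(a)] Let $u=u_1/u_2$ with $u_1\in\Z$, $u_2\in\Z_{>0}$, and put $h=\max\{|u_1|,u_2\}$. If $u<[n(n+1)/2]^2$ and $u\notin\{1^2,\dots,n^2\}$, then
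\begin{align}
\frac{c'\,2^{n/3}}{n^2\log^{4/3}(2nh)}\leq d\big(I_0(\sqrt ut)K_0(t)K_0(2t)\cdots K_0(nt)\big)\leq2^{n+1},
\end{align}
where $c'>0$ is an absolute constant. The vacuum case $u=0$ is included.
\item[(b)] For each positive rational $x\neq1$, there is a constant $c_x>0$ such that
\begin{align}
d\big([I_0(xt)]^a[K_0(t)]^b\big)\geq\frac{c_x\sqrt a}{\log(2b)}
\end{align}
whenever $1\leq a\leq b$ and $ax<b$.
\item[(c)] For distinct positive rationals $m_1,\dots,m_L$, there is a constant $c_{\mathbf m}>0$ such that, for all $b\in\Z_{>0}$,
\begin{align}
\frac{c_{\mathbf m}b^{(L-1)/2}}{\log(2b)}\leq d\big([K_0(m_1t)\cdots K_0(m_Lt)]^b\big)\leq(b+1)^L.
\end{align}
\end{enumerate}
\end{theorem}

Our bounds have content only when the rank is much larger than $|\Lambda|$. For equal masses these two numbers coincide, so we do not settle the sharpness of the bounds in \cite{Zhou}.

The proof runs as follows. Expanding all the moments in a basis of their $\Q$-span produces $d(\Phi)$ rational solutions of the integration-by-parts identities. In \S\ref{sec:formal}, we bound their denominators, and we use an analog of Zhou's inhomogeneous sum rule to show that their block Hankel matrices have many independent columns. In \S\ref{sec:Hankel}, we observe that one real linear combination of these matrices consists of actual integrals over a half-line, and is therefore very close to a matrix of low rank. If $d(\Phi)$ were too small, then a non-zero integer determinant would have absolute value less than $1$.

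Several ingredients are borrowed. Growing lower bounds for spans of periods were obtained by Ball--Rivoal \cite{BR}, Fischler--Rivoal \cite{FR} and Fischler \cite{Fischler}. Determinants of moments have been applied to irrationality by Zudilin \cite{Zudilin}, Brown \cite{Brown}, and Fischler--Lai--Sprang--Zudilin \cite{FLSZ}, the last of whom build on a method of Fauzan. Our zero estimate is a variant of Shidlovsky's lemma \cite{Shid} for simultaneous approximations, as in the work of the Chudnovskys \cite{Chud}. The series in \S\ref{subsec:den} are arithmetic Gevrey series in the sense of Andr\'e \cite{Andre}, and the analytic estimate is in the spirit of Laurent's interpolation determinants \cite{Laurent}.

\section{Applications of integration by parts to formal Bessel moments}\label{sec:formal}

We fix an admissible $\Phi$, and write $R=R(\Phi)$, $d=d(\Phi)$. The constants $c_1,c_2,\dots$ are absolute and at least $1$. The letter $C$ stands for constants that may depend on $\Phi$ and on the linear forms under discussion, but not on the large parameters $\kappa,E,D$ introduced below.

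Changing the signs in $\pm\mu_1\pm\dots\pm\mu_n$ one at a time shows that $|\Lambda|\geq n+1$. Hence $\sigma\geq1$ and $n\leq2\sigma$. The set $\Lambda$ is Galois-stable and consists of algebraic integers of modulus at most $H$, so the product of its non-zero elements is a non-zero integer. Likewise, $\delta$ is a non-zero algebraic integer whose conjugates are signed sums of the real masses, and there are at most $|\Lambda|$ such sums. Therefore,
\begin{align}
\delta\geq e^{-\sigma},\qquad|\lambda|\geq e^{-\sigma}\quad\text{for all }\lambda\in\Lambda\smallsetminus\{0\}.\label{eq:Liouville}
\end{align}

\subsection{Differential modules and an inhomogeneous sum rule}

Let $m_1,\dots,m_L$ be the distinct masses, with multiplicities $n_1,\dots,n_L$. Let $V$ be the $R$-dimensional space of polynomials in $\Q[x_1,y_1,\dots,x_L,y_L]$ that are homogeneous of degree $n_i$ in $(x_i,y_i)$ for each $i$. Define a derivation $\vartheta$ by
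\begin{align}
\vartheta z=2z,\qquad\vartheta x_i=y_i,\qquad\vartheta y_i=m_i^2zx_i.
\end{align}
For $e\in V$, we then have
\begin{align}
\vartheta(z^ke)=z^k(2k+N_0)e+z^{k+1}N_1e,\quad\text{where }N_0=\sum_iy_i\frac{\partial}{\partial x_i},\quad N_1=\sum_im_i^2x_i\frac{\partial}{\partial y_i}.\label{eq:theta}
\end{align}
The operator $N_0$ is nilpotent. We regard $\mathcal M:=V\otimes\Q(z)$ as a differential module. On linear forms $S$ defined on a differential module, we let $\vartheta$ act by $(\vartheta S)(P):=\vartheta(S(P))-S(\vartheta P)$. Given a factorization $\Phi=\Phi'\Phi''$, we define $V',\mathcal M',R'$ and $V'',\mathcal M'',R''$ in the same way. Multiplication maps $V''\otimes V'$ to $V$.

\begin{lemma}[Submodules and rational solutions]\label{lm:simple}\hfill
\begin{enumerate}
\item[(a)] The module $\mathcal M$ is simple, and every submodule of $\mathcal M^r=\Q^r\otimes\mathcal M$ has the form $W\otimes\mathcal M$ for a subspace $W\subset\Q^r$. The same holds for $\mathcal M'$ and $\mathcal M''$.
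\item[(b)] Let $Q$ be a linear map from $V$ or $V''\otimes V'$ to $\Q(z)$. If $\vartheta Q$ has constant values on that space, then $Q$ has values in $\Q[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $z=t^2$. Over $\mathbb C(t)$, each equation $\vartheta^2x=m_i^2t^2x$ has differential Galois group $\mathrm{SL}_2$ \cite{Kolchin}. Their symmetric squares are pairwise non-isomorphic, because their exponential parts at infinity are $0,\pm2m_it$. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Katz}, the joint Galois group is $\mathrm{SL}_2^L$. It acts irreducibly on a tensor product of symmetric powers of the $L$ standard representations. Thus $\mathcal M$ is simple with endomorphism ring $\Q$, and the claim follows.

(b) A pole of $Q$ of order $k$ at $z_0\neq0$ would give $\vartheta Q$ a pole of order $k+1$. A pole at $0$ with leading term $Q_{-k}z^{-k}$ would force $Q_{-k}\circ(2k+N_0)=0$, although $2k+N_0$ is invertible.
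\end{proof}

Every $P\in V[z]$ defines a real function $P(t)$ on $(0,\infty)$. To obtain it, we put $z=t^2$, replace $x_i$ by the B essel factor $I_0(m_it)$ or $K_0(m_it)$ that occurs in $\Phi$, and replace $y_i$ by $t\frac{\D x_i}{\D t}$. Under this substitution, $\vartheta$ becomes $t\frac{\D}{\D t}$. We set
\begin{align}
\Theta(P):=\int_0^\infty P(t)\frac{\D t}{t},\qquad P\in zV[z].
\end{align}
The moments of $\Phi$ are the numbers $\Theta(z^ke_0)$, $k\in\Z_{>0}$, where $e_0=\prod_ix_i^{n_i}$.

By a \textit{formal moment} we mean a linear map $\xi\colon zV[z]\to\Q$ that vanishes on $\vartheta(zV[z])$. For instance, $\varphi\circ\Theta$ is a formal moment for each $\Q$-linear map $\varphi\colon\mathbb R\to\Q$. Given a formal moment $\xi$, we put
\begin{align}
\widehat\xi(e):=\sum_{k=1}^\infty\xi(z^ke)z^{-k}\in\Q((1/z)),\qquad\beta_\xi(e):=\xi(zN_1e)\in\Q
\end{align}
for $e\in V$, and extend both maps $\Q(z)$-linearly to $\mathcal M$. From \eqref{eq:theta}, we obtain
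\begin{align}
\vartheta\widehat\xi=-\beta_\xi.\label{eq:ODE}
\end{align}
For $P\in zV[z]$ and $k\geq0$, the coefficient of $z^{-k}$ in $\widehat\xi(P)$ is $\xi(z^kP)$.

\begin{lemma}[Span of the moments and a sum rule]\label{lm:span}\hfill
\begin{enumerate}
\item[(a)] The moments of $\Phi$ span $\Theta(zV[z])$ over $\Q$.
\item[(b)] There is an element $\widetilde P_0\in V''\otimes V'$ with $N_0\widetilde P_0=0$, whose image $P_0\in V$ satisfies
\begin{align}
\Theta(zN_1P_0)=\pm1.\label{eq:sumrule}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that a $\Q$-linear map $\varphi\colon\mathbb R\to\Q$ kills all the moments of $\Phi$, and put $\xi=\varphi\circ\Theta$. Then $\widehat\xi(e_0)=0$. By \eqref{eq:ODE}, the set $\{P\in\mathcal M\mid\widehat\xi(P)\in\Q(z)\}$ is a submodule. It contains $e_0$, so it equals $\mathcal M$. By Lemma \ref{lm:simple}(b), each $\widehat\xi(e)$ with $e\in V$ is then a polynomial. As it involves only negative powers of $z$, it vanishes. Hence $\varphi$ kills all of $\Theta(zV[z])$.

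(b) Use one copy of the variables for the factors of $\Phi'$, and another copy for those of $\Phi''$. Since $a\leq n/2$, we can pair the factors $I_0$ with distinct factors $K_0$. To each pair we assign the Wro\'nskian $x_Iy_K-x_Ky_I$, and to each unpaired $K_0$ we assign $y_K$. Let $\widetilde P_0$ be the product of these $n-a$ expressions. Each of them is killed by $N_0$, and tends to $-1$ as $t\to0^+$. Therefore $zN_1P_0=\vartheta P_0$, and $\Theta(\vartheta P_0)=-(-1)^{n-a}$.
\end{proof}

\subsection{Denominators of formal moments}\label{subsec:den}

The next proposition shows that $\xi(z^ke)$ behaves like $(2k)!$, both in size and in divisibility, up to an exponential factor governed by $\sigma$ rather than by $R$.

\begin{proposition}[Arithmetic of integration by parts]\label{prop:den}
The formal moments form a space of dimension at most $R$. Given finitely many of them, for each sufficiently large integer $\kappa$ there is a positive integer $\Delta\leq e^{c_1\sigma\kappa}$ such that
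\begin{align}
\Delta\frac{\xi(z^ke)}{(2k)!}\in\Z,\qquad\frac{|\xi(z^ke)|}{(2k)!}\leq e^{c_1\sigma\kappa}
\end{align}
for all the given $\xi$, all $k\in\Z\cap[1,\kappa]$, and all monomials $e\in V$.
\end{proposition}

\begin{proof}
We work in $V\otimes\overline\Q((1/t))$, where $z=t^2$, and extend $\xi$ linearly over $\overline\Q$. Hankel's asymptotic series
\begin{align}
X_i^\pm:=\sum_{j=0}^\infty\binom{2j}{j}^2\frac{j!}{(\pm32m_it)^j},\qquad Y_i^\pm:=\left(\vartheta\pm m_it-\frac12\right)X_i^\pm
\end{align}
satisfy $(\vartheta\pm m_it-\frac12)Y_i^\pm=m_i^2t^2X_i^\pm$ and $X_i^-Y_i^+-X_i^+Y_i^-=2m_it$. With $w_i^\pm:=Y_i^\pm x_i-X_i^\pm y_i$, we thus have
\begin{align}
\vartheta w_i^\pm=\left(\frac12\mp m_it\right)w_i^\pm,\quad x_i=\frac{X_i^-w_i^+-X_i^+w_i^-}{2m_it},\quad y_i=\frac{Y_i^-w_i^+-Y_i^+w_i^-}{2m_it}.\label{eq:gauge}
\end{align}
For $0\leq\alpha_i\leq n_i$, the product $w_\alpha:=\prod_i(w_i^+)^{\alpha_i}(w_i^-)^{n_i-\alpha_i}$ satisfies $\vartheta w_\alpha=(\frac n2+\lambda_\alpha t)w_\alpha$ with $\lambda_\alpha\in\Lambda$. For a monomial $e\in V$, we expand
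\begin{align}
e=\sum_\alpha\sum_{j=0}^\infty b_{\alpha,j}t^{-j}w_\alpha,\qquad w_\alpha=\sum_{j=0}^\infty w_{\alpha,j}t^{n-j},\label{eq:expand}
\end{align}
where $b_{\alpha,j}\in\overline\Q$ and $w_{\alpha,j}\in V\otimes\overline\Q$.

We first bound these coefficients. Put
\begin{align}
q:=32\,\Bigg|\prod_{j=1}^n\mu_j^2\prod_{\lambda\in\Lambda\smallsetminus\{0\}}\lambda\Bigg|\in\Z_{>0},\qquad\ell:=\lcm(1,2,\dots,4\kappa+n).
\end{align}
We have $\log q\leq7\sigma$, and Chebyshev's bound gives $\ell\leq4^{4\kappa+n}$. Say that a series $\sum_{j\geq0}a_jt^{-j}$ has \textit{type} $p$ if $a_jq^j\ell^p/j!$ is an algebraic integer for all $j\leq2\kappa+1$. By inspection, $X_i^\pm/t$ and $Y_i^\pm/t$ have type $1$, and their coefficients are bounded by $Cj!$. Since $\binom{j}{j'}$ divides $\lcm(1,\dots,j)$, a product of series of types $p$ and $p'$ has type $p+p'+1$. By \eqref{eq:gauge}, the series $\sum_jb_{\alpha,j}t^{-j}$ and the coordinates of $t^{-n}w_\alpha$ are fixed linear combinations of products of $n$ of the series $X_i^\pm/t$, $Y_i^\pm/t$. After multiplication by a fixed positive integer, they therefore have type $2n$. Their coefficients are bounded by $C(j+1)^nj!$.

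Next, we integrate formally. For $s\in\Z_{>0}$, the equation $(\vartheta+\frac n2+\lambda t)f=t^s$ has the solution
\begin{align}
f_{\lambda,s}:=\begin{cases}\displaystyle\sum_{j=0}^\infty\binom{s-1+\frac n2}{j}\frac{(-1)^jj!}{\lambda^{j+1}}t^{s-1-j},&\lambda\neq0,\\[12pt]\dfrac{2t^s}{2s+n},&\lambda=0.\end{cases}
\end{align}
Let $n\leq k\leq\kappa$. By \eqref{eq:expand}, the series $\Psi:=\sum_\alpha\sum_{j<2k}b_{\alpha,j}f_{\lambda_\alpha,2k-j}w_\alpha$ satisfies $\vartheta\Psi=z^ke+O(t^n)$. Let $\Psi_l$ be the coefficient of $t^{2l}$ in $\Psi$. Comparing coefficients with the help of \eqref{eq:theta}, we get $\vartheta\sum_{l\geq n}z^l\Psi_l=z^ke-z^nN_1\Psi_{n-1}$, where the sum is finite. Consequently,
\begin{align}
\xi(z^ke)=\xi(z^nN_1\Psi_{n-1}).\label{eq:reduce}
\end{align}
For $1\leq k<n$, the values of $\xi$ on $z^kV$ are determined by those on $z^{k+1}V$, again by \eqref{eq:theta}. Thus $\xi$ is determined by its restriction to $z^nV$, which proves the first claim.

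The vector $\Psi_{n-1}$ is a sum of at most $C\kappa^2$ terms of the shapes
\begin{align}
b_{\alpha,j_1}\binom{2k-j_1-1+\frac n2}{j_2}\frac{(-1)^{j_2}j_2!}{\lambda_\alpha^{j_2+1}}w_{\alpha,j_3},&\qquad j_1+j_2+j_3=2k-n+1,\\
b_{\alpha,j_1}\frac{2}{4k-2j_1+n}w_{\alpha,j_3},&\qquad j_1+j_3=2k-n+2,
\end{align}
where $j_1<2k$. Now $4^j\binom xj\in\Z$ for $x\in\frac12\Z$, and $q/(4\lambda_\alpha)$ is an algebraic integer. Also, $(j_1+j_2+j_3)!/(j_1!j_2!j_3!)$ divides $\ell^2$, and $(2k)!/(2k-n+1)!$ divides $\ell^n$. So every term, multiplied by $q^{2\kappa+1}\ell^{5n+2}/(2k)!$ and by a fixed positive integer, has algebraic integers as coordinates. As the left-hand side of \eqref{eq:reduce} is rational, we may take $\Delta$ to be a fixed integer multiple of $q^{2\kappa+1}\ell^{5n+2}$. This fixed multiple also takes care of the values with $k<n$.

Finally, $|\binom xj|\leq2^{x+1}$ for $x\geq0$. By \eqref{eq:Liouville}, every term is therefore bounded by
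\[
C\kappa^{2n}(2k+1)!\,4^\kappa e^{(2\kappa+1)\sigma}.
\]
Since $n\leq2\sigma$, both estimates hold with an absolute $c_1$ once $\kappa$ is large.
\end{proof}

If $r$ moments of $\Phi$ are linearly independent over $\Q$, then the maps $\varphi\circ\Theta$ include $r$ independent formal moments. Hence $d\leq R$, which is the upper bound in \eqref{eq:cube}. By Lemma \ref{lm:span}, the space $\Theta(zV[z])$ has dimension $d$ and contains $1$. We fix a basis $\theta_1=1,\theta_2,\dots,\theta_d$ for it, and write
\begin{align}
\Theta=\xi_1+\theta_2\xi_2+\dots+\theta_d\xi_d,\label{eq:decomp}
\end{align}
where the $\xi_j$ are formal moments. The sum rule \eqref{eq:sumrule} then reads
\begin{align}
\beta_{\xi_1}(P_0)=\pm1,\qquad\beta_{\xi_j}(P_0)=0\quad\text{for }j\geq2.\label{eq:beta}
\end{align}

\subsection{A zero estimate}

\begin{proposition}[Non-degeneracy of Hankel pairings]\label{prop:zero}
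There is a constant $C_0$, independent of $E$, with the following property. If $G_1,\dots,G_d\in zV'[z]$ have degrees at most $E$, and $G_1\neq0$, then
\begin{align}
\sum_{j=1}^d\xi_j(FG_j)\neq0\quad\text{for some }F\in V''[z]\text{ with }\deg F\leq\frac{dR'}{R''}E+C_0.
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the differential module of $\Q(z)$-linear maps from $\mathcal M''$ to $\Q((1/z))$. The maps with values in $\Q(z)$ form a submodule $\mathcal N_0$. Being dual to $\mathcal M''$, it is simple of dimension $R''$. We call an element of $\mathcal N$ polynomial, or $O(z^k)$, if its values on $V''$ are so.

For $\mathbf G=(G_j)\in(\mathcal M')^d$, define $S_{\mathbf G}\in\mathcal N$ by $S_{\mathbf G}(F):=\sum_j\widehat\xi_j(FG_j)$. By \eqref{eq:ODE}, we have
\begin{align}
\vartheta S_{\mathbf G}-S_{\vartheta\mathbf G}\in\mathcal N_0,\label{eq:cocycle}
\end{align}
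and this difference is polynomial whenever $\mathbf G\in(V'[z])^d$.

Now take $\mathbf G$ as in the statement, and suppose that $\sum_j\xi_j(FG_j)=0$ for every $F\in V''[z]$ of degree at most $E'$. Then $S_{\mathbf G}$ differs by a polynomial from an element $S=O(z^{-E'-1})$. Let $\mathcal E$ be the submodule of $(\mathcal M')^d\oplus\mathcal N$ generated by $(\mathbf G,S)$. By \eqref{eq:cocycle}, each $(\mathbf G_*,S_*)\in\mathcal E$ satisfies $S_*-S_{\mathbf G_*}\in\mathcal N_0$. So the projection $\mathcal E\to(\mathcal M')^d$ has kernel $0$ or $\mathcal N_0$. By Lemma \ref{lm:simple}(a), its image is $W\otimes\mathcal M'$ for some subspace $W\subset\Q^d$. We denote the dimension of this image by $\rho\leq dR'$.

We claim that the kernel is $\mathcal N_0$. Since $G_1\neq0$, there is a vector $\mathbf v=(v_j)\in W$ with $v_1\neq0$. Put $\xi=\sum_jv_j\xi_j$. If the kernel were $0$, then there would be a morphism of differential modules $\psi\colon\mathcal M'\to\mathcal N$ with $(\mathbf v\otimes G,\psi(G))\in\mathcal E$ for all $G\in\mathcal M'$. The linear form
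\begin{align}
Q(F\otimes G):=\widehat\xi(FG)-\psi(G)(F)
\end{align}
on $\mathcal M''\otimes\mathcal M'$ would have values in $\Q(z)$, and would satisfy $(\vartheta Q)(F\otimes G)=-\beta_\xi(FG)$. By Lemma \ref{lm:simple}(b), its values on $V''\otimes V'$ would be polynomials. As $N_0\widetilde P_0=0$, we would have
\begin{align}
\vartheta\big(Q(\widetilde P_0)\big)-zQ(N_1\widetilde P_0)=-\beta_\xi(P_0).
\end{align}
The left-hand side vanishes at $z=0$, whereas $\beta_\xi(P_0)=\pm v_1\neq0$ by \eqref{eq:beta}. This proves the claim.

Thus $\mathcal E$ has dimension $\nu:=\rho+R''$, and its generator $(\mathbf G,S)$ is not killed by any non-zero differential operator of order less than $\nu$. On the other hand, put $\varpi:=\lfloor\rho(E+\nu)/R''\rfloor$, and consider operators $\mathcal L=\sum_{i<\nu}a_i(z)\vartheta^i$ with $a_i\in\Q[z]$ of degree at most $\varpi$. The vector $\mathcal L\mathbf G$ lies in $W\otimes V'[z]$, and has degree less than $\varpi+E+\nu$. Since
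\begin{align}
\nu(\varpi+1)>\rho(\varpi+E+\nu),
\end{align}
some $\mathcal L\neq0$ kills $\mathbf G$. By \eqref{eq:cocycle}, $\mathcal LS$ is then polynomial. It is also $O(z^{\varpi+\nu-E'-2})$. It cannot vanish, so $E'<\varpi+\nu$. Since $\rho\leq dR'$ and $\nu\leq dR'+R''$, the proposition follows.
\end{proof}

\section{Hankel determinants and $\Q$-linear independence}\label{sec:Hankel}

We now assume that $\Phi'$ has only real masses. For a large integer $D$, put
\begin{align}
E':=\left\lfloor\frac{2dR'}{R''}D+C_0\right\rfloor,\qquad\kappa:=E'+2D.
\end{align}
The rows and columns of our matrices are indexed, respectively, by
\begin{align}
F=\frac{z^ke''}{(2k)!}\quad(0\leq k\leq E'),\qquad G=\frac{z^le'}{(2l)!}\quad(D<l\leq2D),\label{eq:FG}
\end{align}
where $e''$ and $e'$ run over the monomials of $V''$ and $V'$. There are $R'D$ columns.

\subsection{Approximation by matrices of low rank}

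The $R'D$ functions $G(t)$ are analytic in a single variable, and they obey bounds whose exponential rates do not involve $R'$. This forces them to be nearly linearly dependent.

\begin{proposition}[Numerical rank of the moment matrix]\label{prop:rank}
Fix $U\in\Z\cap[1,R]$. For all large $D$, the matrix $\big(\Theta(FG)\big)_{F,G}$ is the sum of a matrix of rank at most $c_2\tau UD$ and a matrix whose entries are bounded by $e^{c_3\sigma\kappa-UD}$.
\end{proposition}

\begin{proof}
Let $\lambda'$ be the sum of the masses of the factors $I_0$ in $\Phi'$, minus the sum of the masses of the factors $K_0$ in $\Phi'$. We write $\Theta(FG)=\int_0^\infty f(t)g(t)\D t$, where
\begin{align}
f(t):=F(t)e^{(\lambda'+\delta/2)t},\qquad g(t):=t^{-1}G(t)e^{-(\lambda'+\delta/2)t}.
\end{align}
For $t>0$, the usual asymptotics of Bessel functions give
\[
|f(t)|\leq C\frac{t^{2k}}{(2k)!}(1+t)^n(1+|\log t|)^ne^{-\delta t/2}.
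\]
Using $t^{2k}/(2k)!\leq(4/\delta)^{2k}e^{\delta t/4}$ and \eqref{eq:Liouville}, we obtain, for large $D$,
\begin{align}
\int_0^\infty|f(t)|\D t\leq e^{c_4\sigma\kappa}.\label{eq:f}
\end{align}

After the substitution $t=De^v/H$, each $g$ becomes an entire function of $v$. We bound it in two regions.

If $\RE v\geq0$ and $|\IM v|\leq1$, then $|t|\geq1$ and $\RE t\geq|t|/2$. As the masses of $\Phi'$ are real, we have $|e'(t)|\leq C|t|^ne^{\lambda'\RE t}$, so $|g|\leq C|t|^{2l+n}e^{-\delta|t|/4}/(2l)!$. Arguing as above, we get
\begin{align}
|g|\leq e^{c_5\sigma D-\delta|t|/8}\qquad(\RE v\geq0,\ |\IM v|\leq1).\label{eq:g1}
\end{align}

If $\RE v\leq0$, then $|t|\leq D/H$. On the whole Riemann surface of $\log t$, the series expansions at the origin give $|e'(t)|\leq C(1+|\log t|)^ne^{2H|t|}$. Moreover, $|t|^{2l-1}/(2l)!\leq e^D(|t|/D)^{2D+1}$ and $|\lambda'+\delta/2|\leq2H$. For large $D$, it follows that
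\begin{align}
|g|\leq e^{6D}(1+|v|)^ne^{(2D+1)\RE v}\qquad(\RE v\leq0).\label{eq:g2}
\end{align}

Put $v_*:=\log(8UH/\delta)$. We cover $[-U,-1]$ by the intervals $[-2^{j+1},-2^j]$ with $0\leq j\leq\log_2U$, and $[-1,v_*]$ by consecutive intervals of length $1$. Since $U\leq R$, this takes at most $c_6\tau$ intervals. For each of them, consider the concentric disc whose radius is the length of the interval. It lies in the union of the strip $\{\RE v\geq0,|\IM v|\leq1\}$ and the half-disc $\{\RE v\leq0,|v|\leq3U\}$. By \eqref{eq:g1} and \eqref{eq:g2}, we have $|g|\leq e^{c_7\sigma D}$ on this disc when $D$ is large.

Let $\widetilde g$ be equal, on each interval, to the sum of the first $2UD$ terms of the Taylor series of $g$ at the midpoint, and let $\widetilde g=0$ elsewhere. On the intervals, Cauchy's inequalities give $|g-\widetilde g|\leq2e^{c_7\sigma D}4^{-UD}$. Outside them, we have either $v\leq-U$ or $\delta t/8\geq UD$, and then \eqref{eq:g2} or \eqref{eq:g1} applies. Altogether,
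\begin{align}
\sup_{t>0}|g-\widetilde g|\leq e^{c_8\sigma D-UD}.\label{eq:approx}
\end{align}
All the functions $\widetilde g$ belong to one space of piecewise polynomials in $v$, of dimension at most $2c_6\tau UD$. This bounds the rank of the matrix $\big(\int_0^\infty f\widetilde g\D t\big)_{F,G}$, while \eqref{eq:f} and \eqref{eq:approx} bound the remainder.
\end{proof}

\subsection{Proofs of the dimension bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be given by Proposition \ref{prop:den} for $\xi_1,\dots,\xi_d$, and put $\mathbf A_j:=\big(\Delta\xi_j(FG)\big)_{F,G}$. In the notation of \eqref{eq:FG}, we have
\begin{align}
\Delta\xi_j(FG)=\binom{2k+2l}{2k}\Delta\frac{\xi_j(z^{k+l}e''e')}{(2k+2l)!}.
\end{align}
So these matrices have integer entries, bounded by $4^\kappa e^{2c_1\sigma\kappa}$.

By Proposition \ref{prop:zero} with $E=2D$, a relation $\sum_j\mathbf A_j\mathbf v_j=0$ with rational vectors $\mathbf v_j$ forces $\mathbf v_1=0$. Choose columns of $\mathbf A_2,\dots,\mathbf A_d$ that form a basis of their joint column space, and collect them in a matrix $\mathbf B$. Then $(\mathbf A_1\mid\mathbf B)$ has $N\leq dR'D$ columns, which are linearly independent. Hence it has an $N\times N$ minor $\Omega$ with
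\begin{align}
|\Omega|\geq1.
\end{align}

Every column of $\mathbf A_2,\dots,\mathbf A_d$ is a linear combination of the columns of $\mathbf B$. By \eqref{eq:decomp}, we may therefore replace $\mathbf A_1$ by
\begin{align}
\mathbf A_1+\theta_2\mathbf A_2+\dots+\theta_d\mathbf A_d=\big(\Delta\Theta(FG)\big)_{F,G}
\end{align}
without changing $\Omega$. Put $U:=\lfloor R'/(2c_2\tau)\rfloor$, and suppose first that $U\geq1$. Proposition \ref{prop:rank} writes the last matrix as $\mathbf A_{\mathrm{low}}+\mathbf A_{\mathrm{err}}$, where $\mathbf A_{\mathrm{low}}$ has rank at most $R'D/2$. For large $D$, the entries of $\mathbf B$ and $\mathbf A_{\mathrm{low}}$ are bounded by $e^{c_9\sigma\kappa}$, and those of $\mathbf A_{\mathrm{err}}$ by $e^{c_9\sigma\kappa-UD}$.

We expand $\Omega$ by multilinearity in its first $R'D$ columns. A non-zero term must take at least $R'D/2$ of these columns from $\mathbf A_{\mathrm{err}}$. Thus,
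\begin{align}
1\leq|\Omega|\leq2^{R'D}N!\exp\left(c_9\sigma\kappa N-\frac{UR'D^2}{2}\right).
\end{align}
We take logarithms, divide by $R'D^2$, and let $D\to\infty$. Since $N\leq dR'D$ and $\kappa/D\to2+2dR'/R''$, we arrive at
\begin{align}
U\leq4c_9\sigma d\left(1+\frac{dR'}{R''}\right).
\end{align}
This inequality is trivially true if $U=0$. As $R'/(2c_2\tau)\leq U+1$ and $\sigma d\geq1$, it implies \eqref{eq:main}.

It remains to prove the lower bound in \eqref{eq:cube}. Put $X:=(R\sigma\tau)^{1/3}>1$. If $X>R/2$, then $R^{1/3}(\sigma\tau)^{-2/3}<4$, and the bound follows from $d\geq1$. Otherwise, we start with $\Phi'=1$, and move the factors of real mass into $\Phi'$ one at a time. Each step multiplies $R'$ by at most $2$, and $R'$ eventually reaches at least $R/2$. So we can stop with $X\leq R'\leq2X$. Since $R'R''\geq R$, we then have $R''\geq R/(2X)$. Now \eqref{eq:main} gives
\begin{align}
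d\geq\frac{cX}{2\sigma\tau}\qquad\text{or}\qquad d^2\geq\frac{cR}{4X\sigma\tau}.
\end{align}
After decreasing $c$, either alternative yields \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fam}]
(a) Replace $t$ by $u_2t$, and put $M=n(n+1)/2$. The masses become $u_2,2u_2,\dots,nu_2$ and $\sqrt{u_1u_2}$, the last being omitted if $u=0$. The resulting product is admissible, with
\begin{align}
2^n\leq R\leq2^{n+1},\qquad|\Lambda|\leq2(M+1),\qquad H\leq(M+1)h,\qquad\delta\geq\frac{1}{2Mh}.
\end{align}
The last inequality is clear for $u\leq0$. For $u>0$, it holds because $u_2^2M^2-u_1u_2$ is a positive integer. Hence $\sigma\tau=O(n^3\log^2(2nh))$, and \eqref{eq:cube} applies.

(b) Multiply $t$ by the denominator of $x$. Both masses become integers, so $|\Lambda|\leq2H+1=O_x(b)$ and $\delta\geq1$. Thus $\sigma\tau=O_x(b\log^2(2b))$. We put $\lfloor a/2\rfloor$ factors $I_0$ and $\lfloor b/2\rfloor$ factors $K_0$ into $\Phi'$. Then $R',R''\geq ab/4$, and \eqref{eq:main} gives $8d^2/(ab)\geq c/(\sigma\tau)$.

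(c) After clearing denominators, we again have $\sigma\tau=O_{\mathbf m}(b\log^2(2b))$. We put $\lfloor b/2\rfloor$ factors of each mass into $\Phi'$, so that $R',R''\geq(b/2)^L$, and conclude as in (b).
\end{proof}

\begin{remark}
Part of the span of the moments is elementary. If two factors $K_0(mt)$ and $K_0(m't)$ are paired in the proof of Lemma \ref{lm:span}(b), then their Wro\'nskian tends to $\pm\log(m/m')$ at the origin. So products of such logarithms lie in the span. For $L\geq2$, Lindemann's theorem then gives $d\geq b+1$ in Theorem \ref{thm:fam}(c), which our bound surpasses for $L\geq4$ and large $b$.

Classical constants cannot account for Theorem \ref{thm:fam}(a). Give weight $1$ to $\pi$ and to $\log p$ for the primes $p\leq n$, and weight $s$ to $\zeta(s)$ for $s\in\Z_{\geq2}$. For each fixed $A>0$, there are only $e^{o(n)}$ monomials of weight at most $An$ in these numbers. If $\log h=e^{o(n)}$, then the moments of $I_0(\sqrt ut)K_0(t)\cdots K_0(nt)$ therefore span a space of dimension at least $2^{n/3-o(n)}$, even modulo the span of all these monomials.
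\end{remark}

\end{document}
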